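# INVARIANCE PRINCIPLES FOR STATIONARY ASSOCIATED FIELDS AND THEIR LINEAR PROCESSES

Claude

*Autonomous unpublished manuscript*

We prove that a stationary associated random field on $\mathbb Z^d$ with summable covariances satisfies the invariance principles of both Donsker and Strassen. No moment beyond the second and no rate of decay of the covariances is assumed. This solves the problem left open for $d\ge3$ by Newman and Wright [*Z. Wahrsch. Verw. Gebiete* **59** (1982) 361–371], and gives the law of the iterated logarithm under the hypothesis of Newman's central limit theorem. That hypothesis is shown to be necessary for Donsker's theorem. The approximations are uniform over large classes of weights and pass to linear processes with long range dependence.

**1. Introduction.** Let $(\xi_j)_{j\in\mathbb Z^d}$ be a strictly stationary field of real random variables. Suppose that it is *associated* [13]: any two bounded, coordinatewise nondecreasing functions of finitely many $\xi_j$ have nonnegative covariance. Our only further hypothesis is

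$$
E[\xi_0]=0,\qquad E[\xi_0^2]<\infty,\qquad \sigma^2:=\sum_{j\in\mathbb Z^d}E[\xi_0\xi_j]<\infty. \tag{1}
$$

Since the covariances are nonnegative, their summability is equivalent to the existence of a bounded spectral density. It is thus the condition under which the field can serve as innovations of every linear process with square summable coefficients, and it gives

$$
\Big\|\sum_j b_j\xi_j\Big\|_2^2\le\sigma^2\sum_j b_j^2. \tag{2}
$$

Peligrad and Utev [21] proved the central limit theorem for such linear processes when the innovations satisfy a conditional strengthening of the summability of covariances. Their example showing optimality is a moving average with nonnegative weights. It is associated, and for it the unconditional property (1) decides the matter. For general associated fields, (1) implies the central limit theorem by a result of Newman [17]; see [20] for linear processes. The question addressed here is whether (1) also implies the two invariance principles that hold for i.i.d. variables with finite variance. It does, in every dimension.

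THEOREM 1. *Let $(\xi_j)_{j\in\mathbb Z^d}$ be stationary and associated, and assume* (1). *Then it can be defined on one probability space with an i.i.d. field $(\zeta_j)_{j\in\mathbb Z^d}$ of $N(0,\sigma^2)$ variables in such a way that*

$$
D_n:=\max_{R\subset[-n,n]^d}\Big|\sum_{j\in R}(\xi_j-\zeta_j)\Big|,
$$

*where $R$ runs over lattice rectangles, satisfies*

$$
\|D_n\|_2=o(n^{d/2})\qquad\text{and}\qquad D_n=o\big(\sqrt{n^d\log\log n}\,\big)\quad\text{a.s.} \tag{3}
$$

COROLLARY 2. *Under the assumptions of Theorem 1, the processes $n^{-d/2}\sum_{\mathbf 1\le j\le nt}\xi_j$, $t\in[0,1]^d$, converge weakly to $\sigma$ times the Brownian sheet, and*

$$
\limsup_{n\to\infty}\frac{\sum_{j\in[1,n]^d}\xi_j}{\sqrt{2n^d\log\log n}}=\sigma\quad\text{a.s.}
$$

*For $d=1$, Strassen's functional law of the iterated logarithm holds.*

The weak convergence is due to Newman and Wright for $d=1$ [18] and $d=2$ [19]. They left the case $d\ge3$ open. Burton and Kim [7] and Bulinski and Keane [5] treated it with moments of order greater than two and further restrictions on the dependence.

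Laws of the iterated logarithm and strong approximations were obtained by Dabrowski [10], Yu [25], Balan [3], and Li and Wang [15], among others; see the monograph [6]. To our knowledge these results all assume a rate of decay of the covariances, so that the almost sure statements above are new even for $d=1$. The almost sure rate in (3) cannot be improved, even for i.i.d. sequences (Major [16]).

Condition (1) is also necessary for the weak invariance principle.

PROPOSITION 3. *Let $(\xi_j)_{j\in\mathbb Z^d}$ be stationary and associated, with no moment assumption. If the sequence $n^{-d/2}\sum_{j\in[1,n]^d}\xi_j$ is tight, then* (1) *holds.*

Theorem 1 is a special case of a result on weighted sums. Put $C_j=j+(-1,0]^d$ and, for $g\in\mathbb L_2(\mathbb R^d)$,

$$
W_n(g)=n^{-d/2}\sum_j\xi_j\int_{C_j}g(x/n)\,dx .
$$

Let $W_n'(g)$ be the same expression with $\zeta$ in place of $\xi$. By (2), both have $\mathbb L_2$ norm at most $\sigma\|g\|_2$.

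An *$\varepsilon$-bracket* is a set $[l,u]=\{g:l\le g\le u\}$ with $l,u\in\mathbb L_2$ and $\|u-l\|_2\le\varepsilon$. For a class $\mathcal G\subset\mathbb L_2(\mathbb R^d)$, let $N(\varepsilon)$ be the least number of $\varepsilon$-brackets covering it. Suprema over $\mathcal G$ are taken along a countable dense subclass, which makes no difference when the supports lie in a bounded set.

A *step function* is a finite linear combination of indicators of dyadic cubes $2^{-r}C_j$. We call $\mathcal G$ *regular* if it is stable under $g\mapsto g(\cdot/t)$ for $1/2\le t\le1$ and, for each $\delta>0$, is covered by finitely many $\delta$-brackets whose endpoints are step functions.

Finally, the field has a *monotone representation* if each finite subfamily has the law of a nondecreasing function of a sequence of independent real variables. Examples are given in Section 3.

THEOREM 4. *The coupling in Theorem 1 can be chosen so that the following holds for every class $\mathcal G$. Suppose that either*

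(a) $\int_0^1\log N(\varepsilon)\,d\varepsilon<\infty$, *or*

(b) *the field has a monotone representation and* $\int_0^1\sqrt{\log N(\varepsilon)}\,d\varepsilon<\infty$.

*Then $\sup_{g\in\mathcal G}|W_n(g)-W_n'(g)|$ tends to zero in $\mathbb L_2$. If $\mathcal G$ is also regular, this supremum is $o(\sqrt{\log\log n})$ a.s.*

For classes of sets, the entropy condition in (b) is the one used for i.i.d. fields by Bass [4] and by Alexander and Pyke [2]. We do not know whether it suffices for all associated fields.

The obstacle in dimension $d\ge3$ was the lack of a maximal inequality. The following one does not need stationarity.

PROPOSITION 5. *Let $\Lambda=\prod_{s\le d}\{1,\dots,n_s\}$, and let $(\xi_j)_{j\in\Lambda}$ be associated, centered and square integrable, with sum $S$. Then, for $p\ge2$,*

$$
\Big\|\max_{k\in\Lambda}\Big|\sum_{j\le k}\xi_j\Big|\Big\|_p\le2\|S\|_p+c_d\|S\|_2,
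$$

*where $c_d$ depends only on $d$.*

The proofs rest on two observations. The first is that a supremum of weighted sums over a bracket fluctuates no more than the single sum weighted by the width of the bracket. Such domination goes back to [17–19]. Because it survives taking maxima, we can chain on expectations, with no exponential inequality. The second is that an associated sum is, in law, a martingale continuation of the corresponding independent sum. Iterating this over dyadic scales gives a Skorokhod embedding, which we use as Strassen did in [22].

Section 2 contains the proofs of the positive results. Section 3 treats linear processes and other examples, and proves Proposition 3. The comparison and coupling lemmas that we need are in the Appendix.

## 2. Proofs.

Nondecreasing functions of associated variables are associated, and association is preserved under weak limits [13]. The field $-\xi$ is associated, and it has a monotone representation if $\xi$ does. Put

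$$
\psi(N)=\sqrt{\log N}\ \text{ if a monotone representation is assumed},\qquad \psi(N)=3\log N\ \text{ otherwise}.
$$

In the first two lemmas, $\xi=(\xi_j)_{j\in\Lambda}$ is any finite associated family of centered, square integrable variables.

LEMMA 6. *Let $U(x)=\langle u,x\rangle$, and let $F_1,\dots,F_N$ be functions on $\mathbb R^\Lambda$ such that every $F_i$ and every $U-F_i$ is nondecreasing. Then*

$$
E\max_iF_i(\xi)\le\max_iEF_i(\xi)+\psi(N)\|U(\xi)\|_2 .
$$

PROOF. The $F_i$ are Lipschitz. By Lemma A.1, the centered variables $\bar F_i=F_i(\xi)-EF_i(\xi)$ have $\mathbb L_2$ norm at most $\|U(\xi)\|_2$. Hence

$$
E\max(F_1,F_2)-\max(EF_1,EF_2)\le E\max(\bar F_1,\bar F_2)=\tfrac12E|\bar F_1-\bar F_2|\le\|U(\xi)\|_2 .
$$

The function $\max(F_1,F_2)$ again satisfies the hypothesis, because $U-\max(F_1,F_2)=\min(U-F_1,U-F_2)$. Repeated pairing gives the bound with the factor $\lceil\log_2N\rceil\le3\log N$.

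Now assume a monotone representation $\xi=f(\eta)$. By martingale convergence in $\mathbb L_2$, we may suppose that $\eta$ has finitely many independent coordinates. We use Gibbs weights, as is customary in Gaussian comparison arguments (see [8]). For $\beta>0$ put

$$
p_i(x)=\frac{e^{\beta F_i(x)}}{\sum_ke^{\beta F_k(x)}},\qquad H(x,y)=\frac\beta4U(x)U(y)-\sum_ip_i(x)F_i(y).
$$

We claim that

$$
H(x',y')-H(x',y)-H(x,y')+H(x,y)\ge0\qquad\text{for }x\le x',\ y\le y'. \tag{4}
$$

Let $a_i=F_i(x')-F_i(x)\in[0,U(x'-x)]$ and $b_i=F_i(y')-F_i(y)\in[0,U(y'-y)]$. Let $p^t$ be the probability vector proportional to $p_i(x)e^{t\beta a_i}$. The derivative of $\sum_ip^t_ib_i$ in $t$ is $\beta$ times the covariance of $a$ and $b$ under $p^t$. It is therefore at most $\beta U(x'-x)U(y'-y)/4$. Integration over $0\le t\le1$ proves (4).

Let $\eta'$ be an independent copy of $\eta$. In $H(f(\eta),f(\eta))$, replace the coordinates of the second $\eta$ by those of $\eta'$, one at a time. At step $k$, let $h(s,t)$ be this expression as a function of the $k$th coordinates of its two arguments. By (4),

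$$
h(s,s)+h(t,t)\ge h(s,t)+h(t,s).
$$

Taking $s=\eta_k$ and $t=\eta_k'$ shows that the step does not increase the expectation. Thus $EH(\xi,\xi)\ge EH(\xi,\xi')$ for an independent copy $\xi'$, and so

$$
E\sum_ip_i(\xi)F_i(\xi)\le\frac\beta4\|U(\xi)\|_2^2+\max_iEF_i(\xi).
$$

Since $\max_iF_i\le\beta^{-1}\log\sum_ie^{\beta F_i}\le\sum_ip_iF_i+\beta^{-1}\log N$, optimizing in $\beta$ finishes the proof. $\square$

LEMMA 7. *Define the size of a bracket $[l,u]\subset\mathbb R^\Lambda$ to be $\|\langle u-l,\xi\rangle\|_2$. Let $\mathcal B\subset\mathbb R^\Lambda$ be a finite set contained in a bracket of size at most $\delta$. Suppose that, for each $\varepsilon>0$, it is covered by at most $M(\varepsilon)$ brackets of size at most $\varepsilon$, where $M$ is nonincreasing. Then*

$$
E\max_{b\in\mathcal B}\langle b,\xi\rangle\le4\int_0^\delta\psi(M(\varepsilon))\,d\varepsilon .
$$

PROOF. Let $e_k$ be the largest value of $E\max_{b\in\mathcal H}\langle b,\xi\rangle$ over nonempty sets $\mathcal H\subset\mathcal B$ that lie in a bracket $[l,u]$ of size at most $2^{-k}\delta$. Such an $\mathcal H$ is a union of at most $M(2^{-k-1}\delta)$ sets $\mathcal H_i$ admissible for $e_{k+1}$. Apply Lemma 6 to

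$$
F_i(x)=\max_{b\in\mathcal H_i}\langle b-l,x\rangle,\qquad U(x)=\langle u-l,x\rangle .
$$

Since $E\langle l,\xi\rangle=0$, we obtain

$$
e_k\le e_{k+1}+2^{-k}\delta\,\psi(M(2^{-k-1}\delta)).
$$

The covariances are nonnegative, so $\|\langle b-l,\xi\rangle\|_2\le2^{-k}\delta$ for $b\in\mathcal H$. Hence $e_k\le|\mathcal B|2^{-k}\delta\to0$. It remains to sum over $k\ge0$. $\square$

PROOF OF PROPOSITION 5. We may assume $\|S\|_2=1$. Then $w(A)=\sum_{j\in A}E[\xi_jS]$ is a probability measure on $\Lambda$, and $\|\sum_{j\in A}\xi_j\|_2^2\le w(A)$.

For each coordinate $s$, group the sets $\{j:j_s\le t\}$, $0\le t\le n_s$, according to the integer part of $d\varepsilon^{-2}w(\{j:j_s\le t\})$. In each group, the largest and smallest sets differ by measure at most $\varepsilon^2/d$. Taking intersections, we cover the indicators of the sets $\{j\le k\}$ and of the empty set by at most $(1+d/\varepsilon^2)^d$ brackets of size at most $\varepsilon$.

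By Lemma 7, $F=\max(0,\max_k\sum_{j\le k}\xi_j)$ satisfies $EF\le c_d/2$. Both $F$ and $S-F$ are nondecreasing, so Lemma A.1 gives $\|F-EF\|_p\le\|S\|_p$. Add the corresponding bounds for $-\xi$. $\square$

For the rest of this section the field is stationary and satisfies (1), and we exclude the trivial case $\sigma=0$. Write

$$
q=2^d,\qquad v_m=q^m,\qquad K_m=(-2^m,2^m]^d,
$$

$$
S(A)=\sum_{j\in A\cap\mathbb Z^d}\xi_j,\qquad T_m=S((0,2^m]^d).
$$

Observe that

$$
\sigma_m^2:=\frac{E[T_m^2]}{v_m}=\sum_hE[\xi_0\xi_h]\prod_{s\le d}(1-|h_s|2^{-m})^+\ \uparrow\ \sigma^2 . \tag{5}
$$

LEMMA 8. *Each $T_m$ can be coupled with a $N(0,\sigma^2v_m)$ variable $G_m$ so that $\|T_m-G_m\|_2=o(\sqrt{v_m})$ and, for every $\varepsilon>0$,*

$$
\sum_{m\ge2}P\big(|T_m-G_m|>\varepsilon\sqrt{v_m\log m}\,\big)<\infty .
$$

PROOF. For a standard Brownian motion $B$, we define randomized stopping rules $\tau_m$ such that $B(\tau_m)$ has the law of $T_m$ and $E\tau_m=E[T_m^2]$. Let $\tau_0$ be a Skorokhod embedding of $\xi_0$.

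Given the rule $\tau_{m-1}$, apply it $q$ times in succession to the increments of $B$. The position reached is a sum of $q$ independent copies of $T_{m-1}$. On the other hand, $T_m$ is a sum of $q$ associated copies, and so it is larger in the convex order by Lemma A.2(i). By Lemma A.3(i), we may continue the motion up to a time $\tau_m$ with the required properties.

Put $U_m=\tau_m/v_m$. For $l\le m$, the construction shows that $U_m$ is at least the average of $q^{m-l}$ independent copies of $U_l$, and that the excess has mean $\sigma_m^2-\sigma_l^2$. By the law of large numbers,

$$
\limsup_mE|U_m-\sigma^2|\le2(\sigma^2-\sigma_l^2).
$$

Thus $U_m\to\sigma^2$ in $\mathbb L_1$. Taking $l=m-1$ and using Lyapunov's inequality, we also get

$$
Ee^{-U_m}\le\big(Ee^{-U_{m-1}/q}\big)^q\le\big(Ee^{-U_{m-1}/2}\big)^2=Ee^{-U_{m-1}}-\operatorname{Var}\big(e^{-U_{m-1}/2}\big).
$$

Summing gives $\sum_m\operatorname{Var}(e^{-U_m/2})\le1$. Since $Ee^{-U_m/2}\to e^{-\sigma^2/2}$, Chebyshev's inequality yields

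$$
\sum_mP(|U_m-\sigma^2|>\delta)<\infty\qquad\text{for every }\delta>0. \tag{6}
$$

Now take $T_m=B(\tau_m)$ and $G_m=B(\sigma^2v_m)$. Then $E(T_m-G_m)^2=v_mE|U_m-\sigma^2|=o(v_m)$. By the Brownian maximal inequality on each side of the time $\sigma^2v_m$,

$$
P\big(|T_m-G_m|>\varepsilon\sqrt{v_m\log m}\,\big)\le P(|U_m-\sigma^2|>\delta)+4m^{-\varepsilon^2/(2\delta)} .
$$

Choose $\delta=\varepsilon^2/4$ and apply (6). $\square$

LEMMA 9. *If $\delta>0$ and $g$ is a step function with $\|g\|_2\le\delta$, then*

$$
\sum_{m\ge2}P\big(|W_{2^m}(g)|>2\sigma\delta\sqrt{\log m}\,\big)<\infty .
$$

PROOF. Write $g=\sum_ig_i1_{I_i}$, where the $I_i$ are all the dyadic cubes of side $2^{-r}$ in some $K_s$. For $m\ge r$ we have $W_{2^m}(g)=\sum_ig_iY_i$ with $Y_i=S(2^mI_i)/\sqrt{v_m}$. Moreover,

$$
\sum_{i\ne k}\operatorname{Cov}(Y_i,Y_k)=q^{s+1}(\sigma_{m+s+1}^2-\sigma_{m-r}^2)=:\kappa_m,
$$

and $\sum_m\kappa_m<\infty$ by (5).

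Apply Lemma A.2(ii) to $\chi(\sum_ig_iy_i)$. Here $0\le\chi\le1$ vanishes on $[-x,x]$, equals $1$ outside $[-x-1,x+1]$, and has second derivative bounded uniformly in $x>0$. For independent copies $Y_i^*$ of the $Y_i$, we obtain

$$
P(|W_{2^m}(g)|>x+1)\le P\Big(\Big|\sum_ig_iY_i^*\Big|>x\Big)+c_g\kappa_m .
$$

By Lemma 8, outside events whose probabilities are summable in $m$, the sum $\sum_ig_iY_i^*$ is within $\frac14\sigma\delta\sqrt{\log m}$ of a $N(0,\sigma^2\|g\|_2^2)$ variable. The latter exceeds $\frac32\sigma\delta\sqrt{\log m}$ in absolute value with probability at most $2m^{-9/8}$. Take $x=\frac74\sigma\delta\sqrt{\log m}$. $\square$

We next couple the two fields at all scales at once.

LEMMA 10. *The fields $\xi$ and $\zeta$ can be defined on one probability space so that*

(i) $W_{2^m}(g)-W'_{2^m}(g)=o(\sqrt{\log m})$ *a.s. for every step function $g$;*

(ii) $\|W_n(g)-W_n'(g)\|_2\to0$ *for every $g\in\mathbb L_2(\mathbb R^d)$.*

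PROOF. *Step 1: covariances between cubes.* For $m\ge p\ge1$, let

$$
\Gamma_m(p)=\sum_{l=1}^m(v_lv_m)^{-1/2}\sum_{i,j}E[\xi_i\xi_j].
$$

The inner sum is over lattice points $i\in K_l$ and $j\in K_m$ that lie in different dyadic cubes of side $2^{m-p}$. We claim that

$$
\sum_{m\ge p}\Gamma_m(p)<\infty\qquad\text{for each }p. \tag{7}
$$

Fix $h=j-i$, and let $|h|$ be its maximum norm. Necessarily $0<|h|<2^{m+1}$. The points $i$ and $j$ are separated by one of at most $d2^{p+1}$ grid hyperplanes. Hence the number of admissible $i$ is at most

$$
c\min(|h|,2^l)\,2^{l(d-1)}\le c\,|h|^{1/4}\,2^{l(d-1/4)},
$$

where constants depend only on $p$ and $d$. After summation over $l\le m$, the coefficient of $E[\xi_0\xi_h]$ in $\Gamma_m(p)$ is at most $c(|h|2^{-m})^{1/4}$. The sum of these bounds over all $m$ with $2^{m+1}>|h|$ is bounded uniformly in $h$. So (7) follows from (1).

*Step 2: the partition.* Put $\delta_p=1/(pq^{p+1})$. By (7) and Lemma 8, we can choose $3\le m_1<m_2<\cdots$ such that

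$$
\sum_{m\ge m_p}\Big[\frac{\Gamma_m(p)}{\delta_p^2}+q^{p+1}P\big(|T_{m-p}-G_{m-p}|>\delta_p\sqrt{v_m\log m}\,\big)\Big]\le2^{-p} \tag{8}
$$

and

$$
\|T_{m-p}-G_{m-p}\|_2\le\delta_p\sqrt{v_m}\qquad\text{for }m\ge m_p. \tag{9}
$$

Let $p(m)=p$ for $m_p\le m<m_{p+1}$. For $m\ge m_1$, let $\mathcal Q_m$ be the partition of $K_m\setminus K_{m-1}$ into dyadic cubes of side $2^{m-p(m)}$. It has at most $q^{p(m)+1}$ members. For $Q\in\mathcal Q_m$ put

$$
s_Q=\delta_{p(m)}\sqrt{v_m},\qquad Y_Q=S(Q)/s_Q.
$$

Since $\delta_{p(m)}$ is nonincreasing, (8) gives

$$
\sum_{Q\ne Q'}\operatorname{Cov}(Y_Q,Y_{Q'})\le2\sum_{m\ge m_1}\frac{\Gamma_m(p(m))}{\delta_{p(m)}^2}<\infty, \tag{10}
$$

where $Q$ and $Q'$ range over $\bigcup_m\mathcal Q_m$.

*Step 3: the coupling.* Take independent pairs $(T_Q^*,G_Q)$, each with the law that Lemma 8 provides for a cube of the size of $Q$. Let $\rho$ be a smooth probability density supported in $[-1,1]$. Let $\eta_Q,\eta_Q^*$ be i.i.d. with density $\rho$, independent of everything else. Set

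$$
V_Q=Y_Q+\eta_Q,\qquad V_Q^*=T_Q^*/s_Q+\eta_Q^*.
$$

For a Borel set $A$ depending on finitely many coordinates, the mixed second derivatives of $y\mapsto P(y+\eta\in A)$ are bounded by $\|\rho'\|_1^2$. By Lemma A.2(ii), for any family $\mathcal R$ of our cubes, the total variation distance between $(V_Q)_{Q\in\mathcal R}$ and $(V_Q^*)_{Q\in\mathcal R}$ is at most

$$
\|\rho'\|_1^2\sum_{Q\ne Q'\text{ in }\mathcal R}\operatorname{Cov}(Y_Q,Y_{Q'}).
$$

Enumerate the cubes. By (10) and Lemma A.3(ii), there is a coupling in which a.s. $V_Q=V_Q^*$ for all but finitely many $Q$.

The family $(G_Q)$ has the law of $(\sum_{j\in Q}\zeta_j)$. By Lemma A.3(iii), we may place all these variables on one space, with $G_Q=\sum_{j\in Q}\zeta_j$. Write $\Delta(A)=\sum_{j\in A}(\xi_j-\zeta_j)$. Almost surely, for all large $m$,

$$
\sum_{Q\in\mathcal Q_m}|\Delta(Q)|\le R_m:=\sum_{Q\in\mathcal Q_m}\big(2s_Q+|T_Q^*-G_Q|\big).
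$$

By (9), and by (8) with the Borel–Cantelli lemma,

$$
ER_m\le\frac{3\sqrt{v_m}}{p(m)},\qquad R_m\le\frac{3\sqrt{v_m\log m}}{p(m)}\quad\text{a.s. for all large }m. \tag{11}
$$

*Step 4: conclusion.* Let $I\subset K_s$ be a dyadic cube. Since $p(l)\to\infty$, for large $m$ every cube of $\mathcal Q_l$ with $l\le m+s$ is smaller than $2^mI$. It is therefore contained in $2^mI$ or disjoint from it. Hence

$$
|\Delta(2^mI)|\le\Xi+\sum_{l=m_1}^{m+s}R_l,
$$

where $\Xi$ is an a.s. finite variable not depending on $m$. As $v_l$ grows geometrically, (11) proves (i).

It also proves that $\Delta(2^mI)/\sqrt{v_m}\to0$ in probability. The sequence $T_m^2/v_m$ is uniformly integrable by Lemma 8, so this convergence holds in $\mathbb L_2$.

The linear maps $g\mapsto W_{2^m}(g)-W'_{2^m}(g)$ have norm at most $2\sigma$ and tend to zero on step functions. They therefore tend to zero uniformly on compact subsets of $\mathbb L_2(\mathbb R^d)$. For $n=t2^m$ with $1/2\le t\le1$,

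$$
W_n(g)=t^{-d/2}W_{2^m}(g(\cdot/t)), \tag{12}
$$

and likewise for $W'$. Since $\{g(\cdot/t):1/2\le t\le1\}$ is compact, (ii) follows. $\square$

PROOF OF THEOREM 4. We use the coupling of Lemma 10. Put

$$
J(\delta)=4\sigma\int_0^\delta\psi(N(\varepsilon))\,d\varepsilon.
$$

Cover $\mathcal G$ by finitely many $\delta$-brackets $[l_i,u_i]$, each of which meets it, and define

$$
F_i^\pm=\sup_{g\in\mathcal G\cap[l_i,u_i]}\pm W_n(g-l_i),\qquad U_i^\pm=\pm W_n(u_i-l_i),\qquad \omega_n=\max_{i,\pm}F_i^\pm\ge0 .
$$

Let $\omega_n'$ be the analogue of $\omega_n$ for $\zeta$. Then

$$
\sup_{g\in\mathcal G}|W_n(g)-W_n'(g)|\le\sum_i|W_n(l_i)-W_n'(l_i)|+\omega_n+\omega_n'. \tag{13}
$$

The field $\zeta$ satisfies all the hypotheses made on $\xi$, so every estimate of $\omega_n$ below applies to $\omega_n'$ as well.

First restrict to finitely many sites and finitely many functions. By (2), an $\varepsilon$-bracket of functions yields a bracket of weights of size at most $\sigma\varepsilon$, so Lemma 7 applies. Now let the set of sites increase, using $\mathbb L_2$ convergence, and then the set of functions, using monotone convergence. We obtain

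$$
EF_i^\pm\le J(\delta),\qquad (F_i^\pm,\ U_i^\pm-F_i^\pm)\text{ is an associated pair}. \tag{14}
$$

For the $\mathbb L_2$ statement, use $N=N(\delta)$ brackets and put $\lambda=\sigma\delta\sqrt{2\log N}$. By (14) and Lemma A.1(i),

$$
\|\omega_n\|_2\le J(\delta)+\lambda+\Big(\sum_{i,\pm}E\big[((U_i^\pm-\lambda)^+)^2\big]\Big)^{1/2}.
$$

By Lemma 10(ii), each $U_i^\pm$ is within $o(1)$ in $\mathbb L_2$ of a centered normal variable with variance at most $\sigma^2\delta^2$. A standard normal $Z$ satisfies $E[((Z-a)^+)^2]\le\frac12e^{-a^2/2}$ for $a\ge0$. Consequently,

$$
\limsup_n\|\omega_n\|_2\le J(\delta)+\sigma\delta\big(1+\sqrt{2\log N(\delta)}\,\big).
$$

Under either (a) or (b), the right side tends to zero with $\delta$. Together with (13) and Lemma 10(ii), this proves the first assertion.

Now let $\mathcal G$ be regular. By (12), it suffices to consider $n=2^m$. Use brackets whose endpoints are step functions. By (14) and Lemma A.1(ii),

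$$
P\big(F_i^\pm>J(\delta)+\sigma\delta+2\sigma\delta\sqrt{\log m}\,\big)\le2P\big(|W_{2^m}(u_i-l_i)|>2\sigma\delta\sqrt{\log m}\,\big).
$$

The right side is summable by Lemma 9. Hence $\limsup_m\omega_{2^m}/\sqrt{\log m}\le2\sigma\delta$ a.s. Apply (13) and Lemma 10(i), and let $\delta\to0$ along a sequence. $\square$

PROOF OF THEOREM 1 AND COROLLARY 2. Let $\mathcal G$ consist of the indicators of the rectangles $\prod_{s\le d}(x_s,y_s]\subset(-1,1]^d$. Inner and outer approximation on the grid of mesh $2^{-r}$ covers $\mathcal G$ by $O(2^{2dr})$ brackets of width $O(2^{-r/2})$ in $\mathbb L_2$, with step functions as endpoints. So $\mathcal G$ is regular and satisfies (a). Since

$$
D_n\le(n+1)^{d/2}\sup_{g\in\mathcal G}|W_{n+1}(g)-W'_{n+1}(g)|,
$$

Theorem 4 gives (3). The assertions of Corollary 2 are classical for the Gaussian field $\zeta$, and (3) transfers them to $\xi$. $\square$

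## 3. Examples.

*Linear processes.* Let $d=1$ and set $a_i=0$ for $i<0$. Define

$$
X_k=\sum_{i\ge0}a_i\xi_{k-i},\qquad b_{n,j}=a_{1-j}+\cdots+a_{n-j},\qquad b_n^2=\sum_jb_{n,j}^2 .
$$

Up to a reversal of the index, $b_n$ is the normalization of [21]. Let $X_k'$ be the Gaussian linear process with the same coefficients and innovations $\zeta$.

COROLLARY 11. *Let $\xi$ and $\zeta$ be as in Theorem 1. Suppose that $a_0>0$, $a_i\ge0$, and $((i+1)^\gamma a_i)_{i\ge0}$ is nonincreasing for some $\gamma>1/2$. Then*

$$
\max_{k\le n}\Big|\sum_{i=1}^k(X_i-X_i')\Big|
$$

*is $o(b_n)$ in $\mathbb L_2$ and $o(b_n\sqrt{\log\log n})$ a.s.*

This includes fractional integration of any order $\theta\in(0,1/2)$, with $\gamma=1-\theta$. In that case the covariances of $(X_k)$ are not summable.

PROOF. Put $A_n=a_0+\cdots+a_{n-1}$ and let $k\le n$. The sequence $j\mapsto b_{k,j}$ is nondecreasing for $j\le1$, nonincreasing for $j\ge1$, bounded by $A_n$, and zero for $j>n$. For $j\le-n$,

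$$
b_{k,j}\le na_{|j|+1}\le A_n(n/|j|)^\gamma .
$$

So for $0<t<1$, the level set $I_t=\{j:b_{k,j}>tA_n\}$ is an interval contained in $[-nt^{-1/\gamma},nt^{-1/\gamma}]$. The integral $b_{k,\cdot}=A_n\int_0^11_{I_t}\,dt$ converges absolutely in $\ell_2$, because $2\gamma>1$. Hence the maximum in the statement is a.s. at most

$$
A_n\int_0^1D_{\lfloor nt^{-1/\gamma}\rfloor}\,dt .
$$

Also $b_n^2\ge\sum_{i\le n}A_i^2\ge nA_n^2/3$, since $A_i\ge iA_n/n$. Both assertions now follow from (3) by dominated convergence, with a multiple of $t^{-1/(2\gamma)}\sqrt{1+\log(1/t)}$ as majorant. $\square$

*Monotone functionals of i.i.d. fields.* Let $\xi_j=f((Y_{j+i})_{i\in\mathbb Z^d})$, where the $Y_i$ are i.i.d. and $f$ is nondecreasing in each coordinate. This field has a monotone representation. By Theorem 1 and Proposition 3, tightness of the normalized sums, condition (1), and the weak invariance principle are equivalent, and each implies the almost sure approximation. For such $f$, no rate of approximation by functions of finitely many coordinates is needed, in contrast with [21], Corollary 5.

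*Ferromagnets.* Consider the Ising model on $\mathbb Z^d$ with translation invariant, summable couplings $J_j\ge0$, no external field, and inverse temperature $\beta<\beta_c$. Its finite-dimensional laws satisfy the FKG lattice condition, so successive conditional quantile transforms give a monotone representation. Condition (1) holds by [1]. On the other hand, Griffiths' inequality gives $E[\xi_0\xi_j]\ge\tanh(\beta J_j)$, so the series in (1) may converge arbitrarily slowly.

Theorem 4(b) applies to all these models. For $d=2$, for instance, both approximations hold uniformly over all convex subsets of $[0,1]^2$, a regular class with $\log N(\varepsilon)=O(1/\varepsilon)$ (see [12]).

PROOF OF PROPOSITION 3. We keep the notation $q$, $v_k$, $T_k$. For $0<\varepsilon<1/2$, choose $A_\varepsilon>0$ such that

$$
P(|T_k|>A_\varepsilon\sqrt{v_k})<\varepsilon/2\qquad\text{for all }k.
$$

Fix $m$. For $k\ge m$, let $F_k=\sum_QS(Q)^+$, where $Q$ runs over the dyadic cubes of side $2^m$ in $(0,2^k]^d$. Both $F_k$ and $T_k-F_k$ are nondecreasing functions of the field.

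Let $x_k(\varepsilon)$ and $y_k(\varepsilon)$ be the lower quantiles of $F_k$ of orders $\varepsilon$ and $1-\varepsilon$, and let $z$ be a median of $T_k-F_k$. By association, each of the events $\{T_k\ge y_k(\varepsilon)+z\}$ and $\{T_k\le x_k(\varepsilon)+z\}$ has probability at least $\varepsilon/2$. Therefore

$$
y_k(\varepsilon)-x_k(\varepsilon)\le2A_\varepsilon\sqrt{v_k}. \tag{15}
$$

Take $\varepsilon_0=1/(2q+3)$, and write $A,x_k,y_k$ for the corresponding numbers. The variable $F_{k+1}$ is a sum of $q$ copies of $F_k$. With positive probability, all these $q+1$ variables lie between their two quantiles. Hence $x_{k+1}\le qy_k$, and (15) gives

$$
\frac{x_{k+1}}{v_{k+1}}\le\frac{x_k}{v_k}+\frac{2A}{\sqrt{v_k}} .
$$

Since $x_m\le A\sqrt{v_m}$, it follows that $x_k/v_k\le8A/\sqrt{v_m}$ for all $k\ge m$. For $\varepsilon<\varepsilon_0$, (15) gives $y_k(\varepsilon)\le x_k+2A_\varepsilon\sqrt{v_k}$. As $\varepsilon$ is arbitrary,

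$$
P\big(v_mF_k/v_k>9A\sqrt{v_m}\,\big)\to0\qquad\text{as }k\to\infty .
$$

For each $L>0$, the variable $v_mF_k/v_k$ dominates the average of the $\min(S(Q)^+,L)$. This average is bounded by $L$ and has mean $E\min(T_m^+,L)$. Letting $k\to\infty$ and then $L\to\infty$, we get $ET_m^+\le9A\sqrt{v_m}$. The same argument applies to $-\xi$, so

$$
E|T_m|\le18A\sqrt{v_m}\qquad\text{for all }m.
$$

In particular, $\xi_0$ is integrable and centered.

Let $V_1,V_2,\dots$ be independent copies of $T_m$, and let $r=v_k/v_m$. By the Marcinkiewicz–Zygmund inequality and Lemma A.2(i),

$$
E\Big(\frac1r\sum_{i\le r}V_i^2\Big)^{1/2}\le\frac c{\sqrt r}\,E\Big|\sum_{i\le r}V_i\Big|\le\frac c{\sqrt r}\,E|T_k|\le18cA\sqrt{v_m},
$$

where $c$ is absolute. The strong law and Fatou's lemma give $\|T_m\|_2\le18cA\sqrt{v_m}$ for all $m$. Thus $\xi_0$ is square integrable, and (1) follows from the identity in (5) by monotone convergence. $\square$

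## APPENDIX

*Facts about associated variables.* The first lemma is a form of the arguments of Newman and Wright [18, 19]. Part (i) of the second is in [11], and part (ii) is a quantitative form of the supermodular comparison in [9]. We include the short proofs.

LEMMA A.1. *Let $(F,G)$ be an associated pair of integrable variables such that $U=F+G$ is centered and square integrable. Then:*

(i) $E\varphi(F-EF)\le E\varphi(U)$ *for every convex $\varphi\ge0$;*

(ii) $P(F-EF>x+\|U\|_2)\le2P(U>x)$ *for every $x$.*

PROOF. We may assume that $F$ and $G$ are centered. Let $\varphi$ be convex and Lipschitz, with right derivative $\varphi'$. Then $\varphi(U)\ge\varphi(F)+\varphi'(F)G$, and $E[\varphi'(F)G]\ge0$ by association. Monotone approximation gives (i).

Applying (i) to $G$ shows that $\|G\|_2\le\|U\|_2$. Cantelli's inequality then gives $P(G\ge-\|U\|_2)\ge1/2$. By association,

$$
P(U>x)\ge P(F>x+\|U\|_2)\,P(G\ge-\|U\|_2),
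$$

which proves (ii). $\square$

LEMMA A.2. *Let $Y_1,\dots,Y_k$ be associated and integrable, and let $Y_1^*,\dots,Y_k^*$ be independent variables with the same marginal laws.*

(i) *The sum $\sum_iY_i$ dominates $\sum_iY_i^*$ in the convex order.*

(ii) *Suppose that the $Y_i$ are square integrable. Let $\Phi$ be a $C^2$ function with bounded gradient such that $|\partial_i\partial_j\Phi|\le L$ for $i\ne j$. Then*

$$
|E\Phi(Y)-E\Phi(Y^*)|\le L\sum_{i<j}\operatorname{Cov}(Y_i,Y_j).
$$

PROOF. For an associated pair $(F,G)$,

$$
E(F+G-x)^+=\int P(F>s,\ G>x-s)\,ds\ge\int P(F>s)P(G>x-s)\,ds .
$$

The right side is the value of the left side for an independent pair. This proves (i) for two variables. The general case follows by induction, since adding an independent variable preserves the convex order.

For (ii), take $Y^*$ independent of $Y$, and replace $Y_j$ by $Y_j^*$ for $j=k,k-1,\dots,1$. At step $j$, condition on $Y_{j+1}^*,\dots,Y_k^*$. The change in expectation is, up to sign,

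$$
\int\operatorname{Cov}\big(\partial_j\Phi(Y_1,\dots,Y_{j-1},s,Y^*_{j+1},\dots,Y_k^*),\,1_{\{Y_j>s\}}\big)\,ds .
$$

Both functions $L\sum_{i<j}y_i\pm\partial_j\Phi$ are nondecreasing in $y_1,\dots,y_{j-1}$. So the integrand is at most $L\sum_{i<j}\operatorname{Cov}(Y_i,1_{\{Y_j>s\}})$ in absolute value. The integral of this bound is $L\sum_{i<j}\operatorname{Cov}(Y_i,Y_j)$. $\square$

*Facts about couplings.* The following results are known. Part (i) combines Strassen's theorem on martingales with given marginals [23] with Skorokhod's embedding. Part (ii) is due to Goldstein [14]. For (ii) and (iii), see also [24], Chapters 3 and 4.

LEMMA A.3. (i) *Let $\mu$ and $\nu$ be laws with finite second moments, with $\nu$ larger in the convex order. For a Brownian motion $B$ with initial law $\mu$, there is a randomized stopping time $\tau$ such that $B(\tau)$ has law $\nu$ and $E\tau=\int x^2\,d\nu-\int x^2\,d\mu$.*

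(ii) *Let $(V_k)$ and $(V_k^*)$ be real random sequences. Suppose that the total variation distance between $(V_k)_{k\ge n}$ and $(V_k^*)_{k\ge n}$ tends to zero as $n\to\infty$. Then the sequences can be coupled so that a.s. $V_k=V_k^*$ for all large $k$.*

(iii) *Let laws be given for pairs $(X,Y)$ and $(Y,Z)$ with values in Polish spaces, with the same law for $Y$. Then some triple $(X,Y,Z)$ has both as marginals.*
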